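\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\cL}{\mathcal L}
\newcommand{\nnn}{{\bf n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{Variation of complex length for projective structures\\ via a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bridgeman--Bromberg estimate for the derivative of the complex length of a closed geodesic as a projective structure varies. One application of the contraction principle replaces the Epstein surfaces of the original argument. The proof needs a bound on the Schwarzian only along the geodesic, and it gives the optimal constant.
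\end{abstract}

\section{Introduction}
Fix a hyperbolic surface $X$ and an oriented closed geodesic $\gamma$ of length $\ell$ on it. Take the upper half plane $\U$ as the universal cover, with $\gamma$ lifting to the imaginary axis and acting by $z\mapsto e^\ell z$. A projective structure $\Sigma$ on $X$ corresponds to an element $\Phi$ of the vector space $Q(X)$ of holomorphic quadratic differentials. Its developing maps are the locally univalent maps $f\colon\U\to\chat$ with Schwarzian derivative $Sf=\Phi$, and any two of them differ by a M\"obius transformation. When the holonomy of $\gamma$ is neither parabolic nor trivial, there is a {\em normalized} developing map, meaning one with
$$f(e^\ell z)=e^{\cL_\gamma}f(z).$$
The number $\cL_\gamma=\cL_\gamma(\Sigma)\in\CC/2\pi i\mathbb Z$ is the {\em complex length} of $\gamma$. Passing from $f$ to $1/f$ reverses its sign, and for loxodromic holonomy we make the usual choice $\Re\cL_\gamma>0$. For $\phi\in Q(X)$ the complex length of the structure $\Phi+s\phi$ is holomorphic in $s$ near $0$, and $d\cL_\gamma(\phi)$ denotes its derivative at $s=0$. This note gives an elementary proof of the estimate for $d\cL_\gamma$ that is the main theorem of Bridgeman and Bromberg's paper \cite{BB}.

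They reach that estimate in two steps, both involving the vector field $\nnn=z\frac{\partial}{\partial z}$. The first is an exact formula, in which the dot denotes the contraction of a vector field and a quadratic differential to a $1$-form.

\begin{theorem}[Bridgeman--Bromberg, {\cite[Theorem 1.1]{BB}}]\label{derivative}
Suppose that the holonomy of $\gamma$ in $\Sigma$ is neither parabolic nor trivial, and let $f$ be a normalized developing map. Then every $\phi\in Q(X)$ satisfies
$$d\cL_\gamma(\phi)=-\int_\gamma f^*\nnn\cdot\phi.$$
\end{theorem}

The second and harder step compares $f^*\nnn$ with $\nnn$. To state it, give a quadratic differential $\Phi(z)\,dz^2$ the pointwise norm $\|\Phi(z)\|=(\Im z)^2|\Phi(z)|$. Measure vectors on $\U$ in the hyperbolic metric and vectors on $\CC^*$ in the complete Euclidean metric $|dz|/|z|$. A curve written as a subscript means that we take the supremum along that curve. Throughout,
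$$0\le K<\frac12\qquad\mbox{and}\qquad\delta=1-\sqrt{1-2K}.$$

\begin{theorem}\label{normbound}
Let $\gamma$ be the imaginary axis and $\Phi$ a holomorphic quadratic differential on $\U$ with $\|\Phi\|_\gamma\le K$. Then $\Phi=Sf$ for a locally univalent $f\colon\U\to\chat$ that maps $\gamma$ into $\CC^*$ and satisfies
\begin{itemize}
\item $\lim_{y\to0}f(iy)=0$ and $\lim_{y\to\infty}f(iy)=\infty$;
\item $\|f^*\nnn-\nnn\|_\gamma\le\frac{\delta}{1-\delta}$ and $\|f_*\nnn-\nnn\|_{f\circ\gamma}\le\delta$.
\end{itemize}
\end{theorem}

The main theorem is the following. It is a consequence of the two results above, but our proof is direct and uses neither of them.

\begin{theorem}\label{main}
Let $\Sigma$ be a projective structure on $X$ whose Schwarzian satisfies $\|\Phi\|_\gamma\le K<1/2$. Then the holonomy of $\gamma$ is loxodromic, and for all $\phi\in Q(X)$
$$\left|d\cL_\gamma(\phi)+\int_\gamma\nnn\cdot\phi\right|\le\frac{\delta}{1-\delta}\,\ell\,\|\phi\|_\gamma=\left(\frac1{\sqrt{1-2K}}-1\right)\ell\,\|\phi\|_\gamma.$$
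\end{theorem}

Theorems 1.2 and 1.3 of \cite{BB} assume that $\|\Phi(z)\|\le K$ on the whole $r$-neighborhood of $\gamma$, where $r\le1/2$ and $K/r\le1/4$, and they have $9K/r$ in place of our constants. These hypotheses force $K\le1/8$, so that $\delta\le2K\le1/4$ and
$$\delta\le\frac{\delta}{1-\delta}\le\frac{8K}3\le\frac{9K}r.$$
Thus the statements above contain those of \cite{BB}. An example at the end of the note shows that our constants and the range $K<1/2$ are optimal.

The argument in \cite{BB}, which is the only earlier proof that we know, takes place in hyperbolic $3$-space. It maps $\gamma$ into an Epstein surface \cite{Epstein}, bounds the curvature of the image, locates the endpoints of this quasi-geodesic, and returns to $\chat$ by differentiating the Gauss map. The curvature involves a derivative of $\Phi$, and the Cauchy estimate for that derivative is the source of $r$. We instead read $Sf=\Phi$ as a first order equation for $f''/f'$ along $\gamma$, and never differentiate $\Phi$.

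The tools for doing so are classical. The study of a Schwarzian bound through a differential equation along a geodesic goes back to Nehari \cite{Nehari}. It was developed by Gehring and Pommerenke \cite{GP} and by Chuaqui and Osgood \cite{CO}, whose sharp distortion theorems also have power maps as extremals. For Hill's equation it is well known that the Floquet exponent is the mean of a solution of a Riccati equation, and that its variation is given by the diagonal of the Green's function; see Johnson and Moser \cite{JM}. Lemma \ref{length} and Theorem \ref{derivative} are forms of these two facts. Our Riccati equation is, up to scaling, the Gardner transformation of \cite{MGK}, and we solve it by the standard Lyapunov--Perron integral equation. The contribution of this note is the observation that these tools give the estimates of \cite{BB} quickly and in sharp form.

\subsubsection*{Relation to drilling}
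Bridgeman and Bromberg apply their estimate to cone-manifold deformations in \cite[Theorem 1.4]{BB}, removing the dependence on topology from a bound in \cite{BBB}. The estimate enters once, in \cite[Lemma 4.7]{BB}, where the bound $\|\Phi(z)\|\le1/36$ on the $1/2$-neighborhood of $\gamma$ is used to make the error at most $\frac12\ell\|\phi\|_\gamma$. Theorem \ref{main} gives that error as soon as $\|\Phi\|_\gamma\le5/18$, so it can be substituted there. The cone-manifold part of their argument is unaffected and we do not reprove it.

\section{Variation of complex length}
\subsubsection*{Preliminaries}
We use the coordinate $w$ on the strip $|\Im w|<\pi/2$ defined by $z=ie^w$. In this coordinate $\nnn=\frac{\partial}{\partial w}$, the deck transformation is $w\mapsto w+\ell$, and the real line $w=t$ is the lift of $\gamma$, parameterized by arc length. Write
$$\Phi=q(w)\,dw^2\qquad\mbox{and}\qquad\phi=\psi(w)\,dw^2.$$
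For differentials on $X$ the functions $q$ and $\psi$ have period $\ell$. Let $|\cdot|_\infty$ be the supremum norm on $\R$. Since $q(w)=z^2\Phi(z)$, and likewise for $\psi$, we have
\begin{equation}\label{dictionary}
|q|_\infty=\|\Phi\|_\gamma,\qquad|\psi|_\infty=\|\phi\|_\gamma,\qquad\int_\gamma\nnn\cdot\phi=\int_0^\ell\psi\,dt.
\end{equation}

Put $F(w)=f(ie^w)$. The Schwarzian of $ie^w$ is $-1/2$, so by the chain rule the equation $Sf=\Phi$ becomes
\begin{equation}\label{schwarz}
\left(\frac{F''}{F'}\right)'-\frac12\left(\frac{F''}{F'}\right)^2=q-\frac12.
\end{equation}
With $F''/F'=1+a$ this is the Riccati equation
\begin{equation}\label{riccati}
a'=a+\frac{a^2}2+q.
\end{equation}

It is enough to solve these equations on the real line. Indeed, let $F\colon\R\to\CC$ be a solution of \eqref{schwarz} with $F'$ nowhere zero. Take any $f$ with $Sf=\Phi$, and post-compose it with a M\"obius transformation so that $f(ie^t)$ and $F(t)$ agree to second order at $t=0$. Uniqueness for the third order equation \eqref{schwarz} then gives $F(t)=f(ie^t)$ for all real $t$.

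\subsubsection*{The small solution}
The proof of Theorem \ref{main} has three steps:
\begin{itemize}
\item The contraction principle gives a small solution $a$ of \eqref{riccati} that is Lipschitz in $q$.
\item Integrating \eqref{riccati} over a period shows that $\cL_\gamma$ equals $\ell-\int q$ up to a term quadratic in $a$.
\item As $a$ is small, the quadratic term has a small Lipschitz constant.
\end{itemize}

\begin{lemma}\label{small}
For each continuous $q\colon\R\to\CC$ with $|q|_\infty\le K$ there is a solution $a_q$ of \eqref{riccati} on $\R$, and these solutions can be chosen so that
$$|a_q|_\infty\le\delta\qquad\mbox{and}\qquad|a_q-a_{\tilde q}|_\infty\le\frac{|q-\tilde q|_\infty}{1-\delta},$$
with $a_q$ of period $\ell$ whenever $q$ is.
\end{lemma}

{\bf Proof:} On the complete metric space of continuous functions $a\colon\R\to\CC$ with $|a|_\infty\le\delta$, define
$$(T_qa)(t)=-\int_t^\infty e^{t-x}\left(q(x)+\frac{a(x)^2}2\right)dx.$$
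The kernel is positive and has integral one, so $|T_qa|_\infty\le K+\delta^2/2=\delta$ and
\begin{equation}\label{contract}
|T_qa-T_{\tilde q}\tilde a|_\infty\le|q-\tilde q|_\infty+\delta\,|a-\tilde a|_\infty.
\end{equation}
As $\delta<1$, the map $T_q$ is a contraction. Let $a_q$ be its unique fixed point. Differentiating $a_q=T_qa_q$ gives \eqref{riccati}, and applying \eqref{contract} to $a_q$ and $a_{\tilde q}$ gives the Lipschitz bound. If $q$ has period $\ell$ then $t\mapsto a_q(t+\ell)$ is also a fixed point, and so equals $a_q$. \eproof

The complex length can be read off from this solution.

\begin{lemma}\label{length}
If $\Phi\in Q(X)$ and $\|\Phi\|_\gamma\le K$, then the holonomy of $\gamma$ is loxodromic and its complex length is represented by
$$L(q)=\ell-\int_0^\ell q\,dt-\frac12\int_0^\ell a_q^2\,dt.$$
\end{lemma}

{\bf Proof:} Let $a=a_q$. Since $a$ is periodic, integrating \eqref{riccati} over $[0,\ell]$ gives
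$$L(q)=\int_0^\ell(1+a)\,dt,$$
and in particular $\Re L(q)\ge(1-\delta)\ell>0$. Choose $F\colon\R\to\CC$ with
$$F'(t)=\exp\int_0^t(1+a(x))\,dx.$$
Then $F''/F'=1+a$, so $F$ solves \eqref{schwarz} and $F(t)=f(ie^t)$ for a developing map $f$. We have $F'(t+\ell)=e^{L(q)}F'(t)$, and hence $F(t+\ell)=e^{L(q)}F(t)+c$ for a constant $c$. The holonomy of $\gamma$ is therefore $z\mapsto e^{L(q)}z+c$. Since $|e^{L(q)}|>1$, this map is loxodromic and is conjugate by a translation to $z\mapsto e^{L(q)}z$. \eproof

{\bf Proof of Theorem \ref{main}:} The claimed bound is continuous in $K$, so we may assume that $|q|_\infty<K$. For small $s$ both lemmas then apply to $q+s\psi$. Writing $a_s=a_{q+s\psi}$, we get
\begin{align*}
\left|L(q+s\psi)-L(q)+s\int_0^\ell\psi\,dt\right|
&=\left|\int_0^\ell\frac{a_s+a_0}2\,(a_s-a_0)\,dt\right|\\
&\le\ell\,\delta\,\frac{|s|\,|\psi|_\infty}{1-\delta}.
\end{align*}
In particular $L(q+s\psi)\to L(q)$, so near $s=0$ these numbers are the holomorphic branch of the complex length through $L(q)$. Divide by $|s|$, let $s\to0$, and use \eqref{dictionary}. \eproof

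This completes the proof of the main theorem. The rest of the note recovers the two intermediate results of \cite{BB}.

\section{The logarithmic derivative of the developing map}
Theorems \ref{derivative} and \ref{normbound} are both statements about $p=F'/F$, because
\begin{equation}\label{logder}
f^*\nnn=\frac1p\,\nnn,\qquad f_*\nnn=p\,\nnn,\qquad\frac{F''}{F'}=p+\frac{p'}p.
\end{equation}

{\bf Proof of Theorem \ref{derivative}:} Choose developing maps $f_s$ for $\Phi+s\phi$ that depend holomorphically on $s$, with $f_0=f$. The two fixed points of the holonomy of $\gamma$ are distinct, so they vary holomorphically for small $s$, and we can take every $f_s$ to be normalized. The corresponding meromorphic functions $p_s=F_s'/F_s$ then have period $\ell$.

Let $\sigma$ be a path in the strip, from some $w_0$ to $w_0+\ell$, that avoids the zeros and poles of $F_0$. For small $s$ the function $p_s$ is finite and nonzero along $\sigma$, and $\int_\sigma p_s\,dw$ represents the complex length. By \eqref{schwarz} and \eqref{logder},
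$$\left(\frac{p_s'}{p_s}\right)'-\frac12\left(\frac{p_s'}{p_s}\right)^2-\frac{p_s^2}2=q+s\psi-\frac12.$$
Let a dot denote the derivative in $s$ at $0$, and put $p=p_0$ and $h=(\dot p/p)'$. Differentiating gives $h'-(p'/p)h-p\dot p=\psi$, that is,
$$\dot p=\left(\frac hp\right)'-\frac\psi p.$$
As $h/p$ is periodic, integration along $\sigma$ yields
$$d\cL_\gamma(\phi)=-\int_\sigma\frac\psi p\,dw.$$
The form $(\psi/p)\,dw=f^*\nnn\cdot\phi$ is periodic, and it is holomorphic on the whole strip because $f$ is locally univalent. We may therefore replace $\sigma$ by $[0,\ell]$. \eproof

In Theorem \ref{normbound} the function $q$ need not be periodic. We use Lemma \ref{small} once for each direction along the axis. Up to affine changes, the two solutions are the Weyl $m$-functions that appear in \cite{JM}.

\medskip

{\bf Proof of Theorem \ref{normbound}:} Let $a=a_q$ and $b(t)=a_{\tilde q}(-t)$, where $\tilde q(t)=q(-t)$. Both functions are bounded by $\delta$, and
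$$a'=a+\frac{a^2}2+q,\qquad b'=-b-\frac{b^2}2-q.$$
Define $p=1+(a+b)/2$. Then $|p-1|\le\delta<1$, and adding the two equations gives $p'=\frac12(a-b)p$. The function $F(t)=\exp\int_0^tp(x)\,dx$ has $F'/F=p$ and
$$\frac{F''}{F'}=p+\frac{p'}p=1+a.$$
Hence $F$ solves \eqref{schwarz}, and $F(t)=f(ie^t)$ for a locally univalent $f$ with $Sf=\Phi$. The values of $F$ lie in $\CC^*$. Since $\Re p\ge1-\delta>0$, they tend to $0$ as $t\to-\infty$ and to $\infty$ as $t\to\infty$. Finally, $\nnn$ has length one both along $\gamma$ and on $\CC^*$, so \eqref{logder} gives
$$\|f_*\nnn-\nnn\|_{f\circ\gamma}=|p-1|_\infty\le\delta,\qquad\|f^*\nnn-\nnn\|_\gamma=\left|\frac1p-1\right|_\infty\le\frac\delta{1-\delta}.$$
\eproof

\subsubsection*{Sharpness}
Let $X$ be the annulus $\U/\langle z\mapsto e^\ell z\rangle$, and take $\phi=dz^2/z^2$ and $\Phi=K\phi$. A normalized developing map is $f(z)=z^{\sqrt{1-2K}}$. Thus $p=1-\delta$ and
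$$\cL_\gamma=\ell\sqrt{1-2K},\qquad d\cL_\gamma(\phi)=-\frac\ell{\sqrt{1-2K}},\qquad\int_\gamma\nnn\cdot\phi=\ell,$$
so equality holds in Theorems \ref{normbound} and \ref{main}. At $K=1/2$ the developing map is $\log z$ and the holonomy is parabolic. Hence neither the constants nor the range of $K$ can be improved in a statement that covers all hyperbolic surfaces.

\begin{thebibliography}{MGK}

\bibitem[BBB]{BBB}
M.~Bridgeman, J.~Brock and K.~Bromberg.
The Weil--Petersson gradient flow of renormalized volume and 3-dimensional convex cores.
arXiv:2003.00337.

\bibitem[BB]{BB}
M.~Bridgeman and K.~Bromberg.
Variation of holonomy for projective structures and an application to drilling hyperbolic 3-manifolds.
arXiv:2310.10890.

\bibitem[CO]{CO}
M.~Chuaqui and B.~Osgood.
Sharp distortion theorems associated with the Schwarzian derivative.
{\em J. London Math. Soc. (2)} {\bf 48} (1993), 289--298.

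\bibitem[Eps]{Epstein}
C.~L.~Epstein.
Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space.
Preprint, Princeton University, 1984.

\bibitem[GP]{GP}
F.~W.~Gehring and Ch.~Pommerenke.
On the Nehari univalence criterion and quasicircles.
{\em Comment. Math. Helv.} {\bf 59} (1984), 226--242.

\bibitem[JM]{JM}
R.~Johnson and J.~Moser.
The rotation number for almost periodic potentials.
{\em Comm. Math. Phys.} {\bf 84} (1982), 403--438; erratum, {\bf 90} (1983), 317--318.

\bibitem[MGK]{MGK}
R.~M.~Miura, C.~S.~Gardner and M.~D.~Kruskal.
Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion.
{\em J. Math. Phys.} {\bf 9} (1968), 1204--1209.

\bibitem[Neh]{Nehari}
Z.~Nehari.
The Schwarzian derivative and schlicht functions.
{\em Bull. Amer. Math. Soc.} {\bf 55} (1949), 545--551.

\end{thebibliography}

\end{document}
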